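\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\kk}{\mathbf{k}}

\begin{document}

\title{Harmonic measure in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each fixed $d$, the harmonic measure of a face of a rational polyhedron in $\R^d$ can be computed to within $\epsilon$ in time polynomial in the length of the input and in $\log\frac1\epsilon$. Nothing is assumed about the shape or topology of the polyhedron. The same holds for Newtonian capacity, and for the Dirichlet problem for uniformly elliptic systems with piecewise constant coefficients. On the other hand, finding harmonic measure to within a factor of two is NP-hard in $\R^3$.
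\end{abstract}

\maketitle

\section{Introduction}

The Dirichlet problem in a bounded domain $\Omega\subset\R^d$ is solved by integrating the boundary values against harmonic measure $\omega(x,\cdot,\Omega)$, but this measure is almost never known explicitly. For a simple $n$-gon, finding the harmonic measures of the sides amounts to finding the conformal prevertices. Bishop \cite{Bi} showed that this takes $O(n\log\frac1\epsilon\log\log\frac1\epsilon)$ operations, however long or narrow the polygon is. His proof rests on quasiconformal maps and the Beltrami equation, and is two dimensional throughout. Here we ask how much of the conclusion survives in space. Our main result is that, in every dimension, harmonic measure can be found to any number of digits in polynomial time.

\begin{thm}\label{main}
Fix $d\ge2$. Given a polyhedral domain $\Omega\subset\R^d$ with rational vertices, a rational point $x\in\Omega$ and a face $T$, one can compute $\omega(x,T,\Omega)$ to within $\epsilon$ in time $(L+\log\frac1\epsilon)^{C}$, where $L$ is the length of the input and $C=C(d)$. For $d\ge3$ the same is true of the Newtonian capacity of a union of faces.
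\end{thm}

A \emph{face} is a closed $(d-1)$-simplex. A \emph{polyhedral domain with $n$ faces} is a bounded component $\Omega$ of $\R^d\setminus(T_1\cup\dots\cup T_n)$. It is specified by the vertices of the faces and a point of $\Omega$. Faces may cross or overlap, so slits, pinches and any topology are allowed. Coordinates are written in binary, so gaps and angles may be exponentially small in $L$. The algorithm is deterministic, and time means bit operations.

Theorem \ref{main} comes from a statement about finite elements that applies to other equations too. Rescale so that the faces lie in $Q=[0,1]^d$, and let $\|\cdot\|$ denote the $L^2$ norm. We seek $u\in H^1_0(\Omega,\R^m)$ such that
\begin{equation}\label{pde}
\int_\Omega A(\nabla u,\nabla w)=\int_\Omega f\cdot w+F\cdot\nabla w
\qquad\text{for all } w\in H^1_0(\Omega,\R^m).
\end{equation}
At each point $A$ is a bilinear form of norm at most $K$ on $m\times d$ matrices. We assume that $\int A(\nabla w,\nabla w)\ge\|\nabla w\|^2$ on $H^1_0$, that $|f|,|F|\le1$, and that $A,f,F$ are constant on each open cell of an arrangement of at most $n$ hyperplanes. This covers Poisson's equation, conduction in composite materials and, by Korn's inequality, clamped elastic bodies. Constants $c,C$ depend only on $d,m,K$.

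Let $r(x)=\dist(x,\partial\Omega)$. A number $h\ge2$ is a \emph{Hardy constant} for $\Omega$ if $\|w/r\|\le h\|\nabla w\|$ for all $w\in H^1_0(\Omega)$.

\begin{thm}\label{fem}
Given $0<\epsilon<\frac12$ and a Hardy constant $h$, one can construct a space $X\subset H^1_0(\Omega,\R^m)$ of piecewise polynomials, and an element $v\in X$, so that
\begin{enumerate}
\item $\|\nabla(u-v)\|\le\epsilon$;
\item $\dim X\le(nh)^C(\log\frac1\epsilon)^{2d}$;
\item the construction uses $(nh\log\frac1\epsilon)^C$ arithmetic operations and comparisons, and $(Lh\log\frac1\epsilon)^C$ bit operations for rational input of length $L$.
\end{enumerate}
If each face contains a $(d-1)$-dimensional ball of radius $1/\Theta$, where $\Theta\ge2$, then one can take $h=C\sqrt n\log\Theta$.
\end{thm}

The gaps and angles between faces do not affect the operation count. For convex polyhedra one can take $h=2$ \cite{MMP}, and for simply connected polygons $h=4$ \cite{An}. In these cases the count is independent of the geometry altogether, as in \cite{Bi}.

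One feature of Bishop's theorem does not survive. At the end of a long channel harmonic measure can be doubly exponentially small in $L$, a phenomenon called crowding. Because he measures error quasiconformally, his algorithm still finds $\log\omega$ to high precision. In three dimensions no polynomial time algorithm can do this unless $\mathrm P=\mathrm{NP}$.

\begin{thm}\label{hard}
For the input of Theorem \ref{main} with $d=3$, it is NP-hard to compute $\omega(x,T,\Omega)$ to within a factor of two, that is, $\log\omega(x,T,\Omega)$ to within $\log2$.
\end{thm}

Theorem \ref{fem} rests on three ideas. The first is to replace the conformal symmetries of the plane by maps that slide the polyhedron along itself. If a Lipschitz vector field $V$ is tangent to the faces, then $\Phi_t=I+tV$ maps $\Omega$ onto itself for small real $t$. Such a map can move points a long way down a thin slab or along an edge. We construct enough of these fields by repeated projection. This is a quantitative polyhedral form of the extension property of Mostowski's Lipschitz stratifications \cite{Mo}, and it follows Valette's use of regular directions \cite{Va}.

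The second idea is to let $t$ be complex. The equation for $u\circ\Phi_t$ is a small holomorphic perturbation of (\ref{pde}), so $u$ is analytic along $V$. This device is known as distortion analyticity \cite{Hu}, the parameter trick \cite{Ang} or shape holomorphy \cite{CSZ}. What matters here is that it needs no analysis of the singularities at edges and vertices, so it is indifferent to how close together they are.

The third idea is to smooth $u$ with a very narrow Gaussian. This converts analyticity along a rough field into a bound for an entire function along a straight line. Taylor polynomials then converge geometrically on a polynomial number of convex cells, many of them extremely thin.

On a \emph{fixed} domain, exponential convergence is familiar from the $hp$ finite element method. With $N$ unknowns the error is $\exp(-bN^{1/3})$ in polygons \cite{GB} and $\exp(-bN^{1/5})$ in polyhedra; see \cite{SSW} for the hypotheses and \cite{CDN} for the regularity theory. These powers of $N$ are better than our $1/(2d)$, but the constants depend on the domain in an unspecified way. Meshes of bounded aspect ratio \cite{MV} can need a number of elements exponential in $L$, as a thin slab shows. Random walk methods \cite{BB} take time exponential in the number of digits required. Planar domains given by oracles are studied in \cite{BBY}. To our knowledge Theorem \ref{main} is new for $d=3$, and for $d\ge4$ exponential convergence was not known even on a fixed general polyhedron.

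Our exponent $C$ grows exponentially with $d$, and in the plane the bound in \cite{Bi} is far better. We do not treat Neumann conditions or curved faces, and we do not know whether $h$ can be removed from Theorem \ref{fem}.

\section{Summary of the proof}

The algorithm for Theorem \ref{fem} has three steps.
\begin{enumerate}
\item (Project) List the hyperplanes that define the problem, and enlarge the list by repeated projection.
\item (Grade) Surround each hyperplane by parallel copies at geometrically increasing distances, and triangulate the result.
\item (Solve) Solve the Galerkin equations for piecewise polynomials on this triangulation exactly.
\end{enumerate}
The Galerkin solution is within a factor $K$ of the best approximation. So it suffices to exhibit one good approximant, which we need not be able to compute. We reach it by the replacements
$$u\ \longrightarrow\ \chi u\ \longrightarrow\ \chi u_\tau\ \longrightarrow\ \chi g,$$
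where $\chi$ cuts off a boundary layer, $u_\tau$ is $u$ smoothed at scale $\tau$, and $g$ is piecewise polynomial. The sections are as follows.

\begin{description}
\item[Section \ref{fields}] We construct the tangent vector fields.
\item[Section \ref{analytic}] We bound $u_\tau$ along complex lines.
\item[Section \ref{graded}] We approximate $u_\tau$ by $g$.
\item[Section \ref{layer}] We estimate the cost of cutting off and smoothing.
\item[Section \ref{hardy}] We bound the Hardy constant of a polyhedron.
\item[Sections \ref{assemble} and \ref{measure}] We prove Theorems \ref{fem} and \ref{main}.
\item[Section \ref{crowding}] We prove Theorem \ref{hard}. This section is independent of the others.
\item[Appendix \ref{background}] We state the standard inequalities that are used.
\end{description}

\section{Vector fields tangent to an arrangement}\label{fields}

For a hyperplane $H$ and a vector $v$, let $|v|_H$ be the length of the component of $v$ normal to $H$. A field $V:\R^d\to\R^d$ is \emph{tangent} to $H$ if $|V(y)|_H=0$ for all $y\in H$. If $V$ is also $\Lambda$-Lipschitz, then comparing $y$ with its nearest point on $H$ gives
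\begin{equation}\label{tangent}
|V(y)|_H\le\Lambda\dist(y,H)\qquad\text{for all }y\in\R^d.
\end{equation}
We want a converse. For a family $\cL$ of hyperplanes and $\tau\ge0$, call $v$ \emph{$(\cL,\tau)$-short at $x$} if
$$|v|_H\le\dist(x,H)+\tau\qquad\text{for all }H\in\cL.$$

Being short for a family does not by itself make $v$ the value of a tangent field with a small Lipschitz constant. Consider the three lines bounding a very flat isosceles triangle with horizontal base. At the centroid, a horizontal vector comparable to the base is short. But every tangent field vanishes at the apex, which is very close. The cure is to add the vertical line through the apex.

\begin{lemma}\label{extend}
Let $\cH$ consist of at most $N$ hyperplanes in $\R^d$, where $N\ge2$. In $N^C$ operations one can find a family $\cL\supset\cH$ of at most $N^C$ hyperplanes and a number $1\le\Lambda\le N^C$ with the following property. If $v$ is $(\cL,\tau)$-short at $x$, then there is a $\Lambda$-Lipschitz field $V$, tangent to every member of $\cH$, with $|V(x)-v|\le\Lambda\tau$.
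\end{lemma}

\begin{proof}
We use induction on $d$. If $d=0$ or $\cH$ is empty, take $V\equiv v$. Write points as $y=(y',y_d)$.

We first find a direction transverse to all of $\cH$. Give each hyperplane a normal $\nu$ whose largest coordinate has absolute value $1$. Consider the vectors $e=(a,1)$ with each coordinate of $a$ in $\{\frac1{N+1},\frac2{N+1},\dots,1\}$. If $|\nu_i|\le\frac1{2d}$ for all $i<d$, then $|\nu\cdot e|\ge\frac12$. Otherwise fix $i<d$ with $|\nu_i|>\frac1{2d}$. For given values of the other coordinates, at most one value of $a_i$ gives $|\nu\cdot e|\le1/(4d(N+1))$. So each hyperplane rules out at most a fraction $1/(N+1)$ of the vectors $e$, and a search finds one that is not ruled out.

The shear that makes $e$ vertical is $C$-bi-Lipschitz. For each $H$ it multiplies $|v|_H$ and $\dist(x,H)$ by the same bounded factor. So it changes $\tau$ and $\Lambda$ only by bounded factors, and we may assume that $e$ is vertical. The members of $\cH$ are now graphs $H_i=\{y_d=\xi_i(y')\}$ of affine functions with $|\nabla\xi_i|\le M$, where $1\le M\le CN$.

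Let $\cH'$ consist of the hyperplanes $\{\xi_i=\xi_j\}\subset\R^{d-1}$ with $\nabla\xi_i\ne\nabla\xi_j$. There are at most $N^2$ of them, and induction gives $\cL'$ and $\Lambda'$. Let $\cL$ consist of $\cH$ and the hyperplanes $H'\times\R$ for $H'\in\cL'$.

Suppose $v$ is $(\cL,\tau)$-short at $x$. Then $v'$ is $(\cL',\tau)$-short at $x'$. Let $V'$ be the resulting field on $\R^{d-1}$. By (\ref{tangent}),
$$|(\nabla\xi_i-\nabla\xi_j)\cdot V'(y')|\le\Lambda'|\xi_i(y')-\xi_j(y')|$$
for all $i,j,y'$; when the gradients agree this is trivial. For $y\in H_i$ set $W(y)=\nabla\xi_i\cdot V'(y')$, and put $\Lambda''=3M\Lambda'$. If $y\in H_i$ and $z\in H_j$, then
\begin{align*}
|W(y)-W(z)|&\le\Lambda'|\xi_i(y')-\xi_j(y')|+M\Lambda'|y'-z'|\\
&\le\Lambda'|y_d-z_d|+2M\Lambda'|y'-z'|\le\Lambda''|y-z|.
\end{align*}
So $W$ is well defined and $\Lambda''$-Lipschitz on $\Gamma=\bigcup H_i$. Also, for $y\in H_i$,
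\begin{align*}
|v_d-W(y)|&\le|v_d-\nabla\xi_i\cdot v'|+M|v'-V'(y')|\\
&\le2M|v|_{H_i}+M\Lambda'(\tau+|x-y|)\le\Lambda''(\tau+|x-y|).
\end{align*}
Define
$$W^-(z)=\sup_{y\in\Gamma}\big(W(y)-\Lambda''|z-y|\big),\qquad
W^+(z)=\inf_{y\in\Gamma}\big(W(y)+\Lambda''|z-y|\big).$$
These are $\Lambda''$-Lipschitz extensions of $W$ with $W^-\le W^+$. The last estimate gives $W^-(x)\le v_d+\Lambda''\tau$ and $W^+(x)\ge v_d-\Lambda''\tau$.

Let $V_d(z)$ be the median of $W^-(z)$, $v_d$ and $W^+(z)$. Then $V_d$ is $\Lambda''$-Lipschitz, equals $W$ on $\Gamma$, and satisfies $|V_d(x)-v_d|\le\Lambda''\tau$. The field $V(z)=(V'(z'),V_d(z))$ is tangent to each $H_i$ by the definition of $W$. It has the required properties with constant $\Lambda'+\Lambda''$.
\end{proof}

From now on $\cH$ consists of the hyperplane of each face, the $d$ hyperplanes perpendicular to it through its $(d-2)$-dimensional subsimplices, and the hyperplanes across which $A,f,F$ may jump. Each face, and therefore $\Omega$, is a union of relatively open cells of this arrangement. We fix $\cL$ and $\Lambda$ as in Lemma \ref{extend}, so $\#\cL\le n^C$ and $\Lambda\le n^C$.

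\section{The solution is analytic along tangent fields}\label{analytic}

Extend $u$ by zero. Poincar\'e's inequality in $Q$ and (\ref{pde}) give $\|u\|+\|\nabla u\|\le C$. For $0<\tau<\frac12$ let
$$\rho(z)=(\pi\tau^2)^{-d/2}\exp(-z\cdot z/\tau^2),\qquad u_\tau=u*\rho.$$
Here $z\cdot z=\sum z_i^2$, so $u_\tau$ is an entire function on $\mathbb C^d$. The general bounds for such a function hold only within distance about $\tau$ of $\R^d$. In short directions we can go much further.

\begin{lemma}\label{entire}
There is a $c>0$ with the following property. If $v$ is $(\cL,\tau)$-short at $x$, then for all complex $t$ with $|t|\le t_0=c/\Lambda$,
$$|u_\tau(x+tv)|+\tau|\nabla u_\tau(x+tv)|\le C\tau^{-d/2}.$$
\end{lemma}

\begin{proof}
Take $V$ from Lemma \ref{extend}. Put $\Phi_t=I+tV$, $M_t=I+tDV$ and $J_t=\det M_t$. For real $t$ with $|t|<1/\Lambda$, the map $\Phi_t$ is a bi-Lipschitz homeomorphism of $\R^d$. By (\ref{tangent}) it preserves each member of $\cH$ and each of its two sides. It therefore maps every cell of $\cH$ onto itself, and so preserves $\Omega$, $A$, $f$ and $F$. Changing variables shows that $U_t=u\circ\Phi_t\in H^1_0(\Omega)$ satisfies
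\begin{equation}\label{moved}
\int A(\nabla U_t\,M_t^{-1},\nabla w\,M_t^{-1})J_t=\int\big(f\cdot w+F\cdot(\nabla w\,M_t^{-1})\big)J_t
\end{equation}
for all $w\in H^1_0$.

Now allow $t$ and the functions to be complex, extending $A$ bilinearly. Norm $H^1_0$ by $\|\nabla w\|$. The left side of (\ref{moved}) defines an operator $\mathcal A_t$ from $H^1_0$ to its dual, holomorphic in $t$. We have $\|\mathcal A_0^{-1}\|\le1$ by the Lax--Milgram lemma, and $\|\mathcal A_t-\mathcal A_0\|\le C\Lambda|t|\le\frac12$ if $c$ is small. The right side is a bounded holomorphic family of functionals. So (\ref{moved}) has a unique solution $U_t$ for $|t|\le t_0$. It is holomorphic in $t$, and $\|U_t\|\le C$.

For real $t$, the substitution $y\mapsto\Phi_t(y)$ in the convolution gives
\begin{equation}\label{gauss}
u_\tau(x+tv)=\int_\Omega U_t(y)\,\rho\big(x-y+t(v-V(y))\big)J_t(y)\,dy.
\end{equation}
Both sides are holomorphic in $t$, so (\ref{gauss}) holds for all $|t|\le t_0$. The same formula holds for $\nabla u_\tau$, with $\nabla\rho$ in place of $\rho$.

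The argument of $\rho$ is $z=x-y+\zeta$, where $|\zeta|\le c(\tau+|x-y|)$. If $c\le\frac1{10}$ then $\operatorname{Re}(z\cdot z)\ge\frac12|x-y|^2-\tau^2$, and hence
$$|\rho(z)|+\tau|\nabla\rho(z)|\le C\tau^{-d}\exp(-|x-y|^2/4\tau^2).$$
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Polynomials on a graded arrangement}\label{graded}

We now join Taylor polynomials of $u_\tau$ with a partition of unity, as in \cite{MB}.

\begin{lemma}\label{poly}
From $\cL$, $\Lambda$ and $\tau$ one can construct a family $\cM\supset\cL$ of at most $n^C\log\frac1\tau$ hyperplanes with the following property. For each $p\ge1$ there is a continuous function $g$ on $Q$, equal to a polynomial of degree at most $p+\#\cL$ on each cell of $\cM$, such that
$$|g-u_\tau|+|\nabla(g-u_\tau)|\le n^C\tau^{-d}2^{-p}\qquad\text{a.e. on }Q.$$
\end{lemma}

\begin{proof}
Let $\gamma$ be the largest power of $2$ with $6\gamma\le t_0$. Define knots
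$$s_k=\tau\big((1+\gamma)^k-1\big),\qquad s_{-k}=-s_k\qquad(0\le k\le k_0),$$
where $k_0$ is the least integer with $s_{k_0-1}\ge d/\gamma$. Then $k_0\le n^C\log\frac1\tau$. Write each $H\in\cL$ as $\{\ell_H=0\}$, where $\ell_H$ is affine and the largest coordinate of $\nabla\ell_H$ has absolute value $1$. Let $\cM$ consist of the hyperplanes $\{\ell_H=s_k\}$ for $H\in\cL$ and $|k|\le k_0$.

Let $\psi_k$ be the piecewise linear function on $\R$ that equals $1$ at $s_k$, vanishes at the other knots, and is constant beyond the extreme knots. For $\kk=(k_H)_{H\in\cL}$ put
$$\varphi_\kk(y)=\prod_{H\in\cL}\psi_{k_H}(\ell_H(y)).$$
The knots are at least $\gamma\tau$ apart, so
$$\sum_\kk\varphi_\kk=1,\qquad\sum_\kk|\nabla\varphi_\kk|\le\frac{C\,\#\cL}{\gamma\tau}.$$
There may be exponentially many $\varphi_\kk$, but the algorithm never uses them.

Suppose $x,y\in Q$ lie in the support of $\varphi_\kk$. Then
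$$|\ell_H(y)-\ell_H(x)|\le3\gamma(|\ell_H(x)|+\tau)\qquad\text{for all }H\in\cL.$$
For $|k_H|<k_0$ this follows from the spacing of the knots. For $|k_H|=k_0$ it holds because the left side is at most $d$, while $|\ell_H(x)|\ge d/\gamma$. Dividing by $|\nabla\ell_H|\ge1$ shows that $v=(y-x)/3\gamma$ is $(\cL,\tau)$-short at $x$.

For each $\kk$ whose support meets $Q$, fix such an $x$, and let $P_\kk$ be the Taylor polynomial of $u_\tau$ of degree $p$ at $x$. Then $t\mapsto P_\kk(x+tv)$ is the Taylor polynomial of $t\mapsto u_\tau(x+tv)$. The same holds for the gradients, with degree $p-1$. Since $y=x+3\gamma v$ and $3\gamma\le t_0/2$, Lemma \ref{entire} and Cauchy's estimates give
$$|P_\kk(y)-u_\tau(y)|+\tau|\nabla(P_\kk-u_\tau)(y)|\le C\tau^{-d/2}2^{-p}.$$
Take $g=\sum\varphi_\kk P_\kk$. The lemma follows on differentiating $g-u_\tau=\sum\varphi_\kk(P_\kk-u_\tau)$.
\end{proof}

\section{Cutting off and smoothing}\label{layer}

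Hardy's inequality implies that little energy lies near the boundary. This is a standard weighted estimate (compare \cite{Ag}, \cite{Da}). We prove it because we need to know how the exponent depends on $h$.

\begin{lemma}\label{decay}
Let $\kappa=1/(8Kh)$. For all $s>0$,
$$\int_{\Omega\cap\{r<s\}}|\nabla u|^2+\frac{|u|^2}{r^2}\le Cnh^2s^{2\kappa}.$$
This holds for all measurable $f,F$ bounded by $1$.
\end{lemma}

\begin{proof}
For $\eta>0$ put $\varphi=\max(r,\eta)^{-\kappa}$, $b=\nabla\varphi/\varphi$ and $W=\varphi u$. Since $|b|\le\kappa/r$, we have $\|W\otimes b\|\le\|\nabla W\|/8K$. Hence
$$\int A(\nabla u,\nabla(\varphi^2u))=\int A(\nabla W-W\otimes b,\nabla W+W\otimes b)\ge\tfrac12\|\nabla W\|^2.$$
By (\ref{pde}) the left side is at most $C\|\varphi\|\|\nabla W\|$. The function $r$ is at least the distance to the union of the $n$ hyperplanes of the faces, and $2\kappa\le\frac12$. So $\|\varphi\|^2\le Cn$, and $\|\nabla W\|\le C\sqrt n$. It follows that $\|\varphi\nabla u\|\le C\sqrt n$ and $\|\varphi u/r\|\le Ch\sqrt n$. Let $\eta\to0$.
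\end{proof}

Write $\Omega_\delta=\{x\in\Omega:r(x)>\delta\}$.

\begin{lemma}\label{smooth}
There is a $\sigma=\sigma(d,m,K)>0$ such that, for $0<\delta<1$,
$$\|\nabla(u-u_\tau)\|_{L^2(\Omega_\delta)}\le Cn\delta^{-C}\tau^\sigma.$$
\end{lemma}

\begin{proof}
By Meyers' estimate (\ref{meyers}) there is a $q>2$ with $\|\nabla u\|_{L^q(\Omega_{\delta/4})}\le C\delta^{-d}$. Put $\sigma=\frac12-\frac1q$.

For $|z|\le\delta/4$, let a superscript $z$ denote translation by $z$. The function $w=u^z-u$ solves the system in $\Omega_{\delta/2}$, with $f$ and $F$ replaced by
$$f^z-f\qquad\text{and}\qquad F^z-F-(A^z-A)(\nabla u^z,\cdot\,).$$
These vanish except within distance $|z|$ of $n$ hyperplanes, a set of volume at most $Cn|z|$ in $Q$. By H\"older's inequality their $L^2$ norms are at most $C\delta^{-d}(n|z|)^\sigma$. Also $\|w\|\le C|z|$. Caccioppoli's inequality (\ref{cacc}) gives
$$\|\nabla u^z-\nabla u\|_{L^2(\Omega_\delta)}\le Cn\delta^{-C}|z|^\sigma.$$
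For $|z|>\delta/4$ this bound follows from $\|\nabla u\|\le C$. Now average against $\rho(z)\,dz$.
\end{proof}

\section{Hardy's inequality for polyhedra}\label{hardy}

A polyhedral domain has no uniform Hardy constant, because a thin face can look like a set of codimension two. However, it can do so over only about $\log\Theta$ scales.

\begin{lemma}\label{hardylemma}
If each face contains a $(d-1)$-dimensional ball of radius $1/\Theta$, where $\Theta\ge2$, then $C\sqrt n\log\Theta$ is a Hardy constant for $\Omega$.
\end{lemma}

\begin{proof}
Let $w\in C_c^\infty(\Omega)$. Since $r^{-2}\le\sum_j\dist(\cdot,T_j)^{-2}$ on $\Omega$, it suffices to show that for each face $T$,
$$\int\frac{|w|^2}{\dist(\cdot,T)^2}\le C(\log\Theta)^2\|\nabla w\|^2.$$
Split $\R^d$ according to the subsimplex $S$ of $T$ whose relative interior contains the nearest point of $T$. On the corresponding region, the distance to $T$ is the distance to the affine span of $S$. If $S=T$, apply the one dimensional Hardy inequality along the normals to $T$. If $\dim S\le d-3$, apply Hardy's inequality in codimension at least three. (Both are stated in the appendix.)

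Suppose $\dim S=d-2$. Write points of the region as $a+z$, with $a\in S$ and $z$ in the plane normal to $S$. Let $\lambda(a)$ be the distance from $a$ to the relative boundary of $S$, and put $\lambda(a)=2$ if $d=2$. If $|z|\ge\lambda(a)$ and $d\ge3$, the point lies within $2|z|$ of a subsimplex of dimension $d-3$, so this part is bounded by the previous case. If $|z|\ge\lambda(a)$ and $d=2$, then $w=0$ there.

It remains to treat $|z|<\lambda(a)$. The face $T$ contains the convex hull of the ball of radius $\lambda(a)$ about $a$ in $S$ and the vertex opposite $S$. That vertex is within $\sqrt d$ of $a$, and at height at least $1/\Theta$ above $S$. So $T$ contains a segment normal to $S$, starting at $a$, of length $c\lambda(a)/\Theta$. The function $w$ vanishes on this segment. Apply (\ref{loghardy}) in the disk $|z|<\lambda(a)$ and integrate over $a$.
\end{proof}

\section{Assembling the algorithm}\label{assemble}

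We need a piecewise linear cutoff. By duality, the $\ell^\infty$ distance to a face $T$ is
$$\dist_\infty(y,T)=\max_{\|\xi\|_1\le1}\Big(\xi\cdot y-\max_{z\in T}\xi\cdot z\Big).$$
The inner maximum is attained at a vertex of $T$. So the outer one is attained at one of $C$ points $\xi$ that depend only on $T$ and can be found in $C$ operations. Thus $\dist_\infty(\cdot,T)$ is a maximum of $C$ known affine functions. Put
$$r_\infty=\min_j\dist_\infty(\cdot,T_j),\qquad\chi=\min\big(1,(r_\infty/\delta-1)_+\big)\ \text{ on }\Omega,$$
and $\chi=0$ off $\Omega$. Then $|\nabla\chi|\le1/\delta$. In $\Omega$ we have $\chi=0$ where $r\le\delta$, and $\chi=1$ where $r\ge2\sqrt d\,\delta$. After adding $Cn^2$ hyperplanes to $\cM$, we may assume that $\chi$ is affine on each cell.

\begin{proof}[Proof of Theorem \ref{fem}]
Add the sides of $Q$ to $\cM$, and let $k=\#\cM$. Triangulate $Q$ by barycentric subdivision of the arrangement. A $d$-simplex of this subdivision is determined by an ordered $d$-tuple of hyperplanes and $d$ choices of side, so there are at most $(2k)^d$ of them. Let $X$ be the space of continuous functions that vanish off $\Omega$ and are polynomials of degree at most $p+\#\cL+1$ on each simplex. Let $v\in X$ satisfy (\ref{pde}) for all $w\in X$.

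For every $w\in X$,
$$\|\nabla(u-v)\|^2\le\int A(\nabla(u-v),\nabla(u-w))\le K\|\nabla(u-v)\|\,\|\nabla(u-w)\|.$$
Take $w=\chi g$, with $g$ from Lemma \ref{poly}, and write
$$u-\chi g=(1-\chi)u+\chi(u-u_\tau)+\chi(u_\tau-g).$$
Apply Lemmas \ref{decay}, \ref{smooth} and \ref{poly} to the three terms, using $\|u-u_\tau\|\le C\tau$ for the second. We get
$$\|\nabla(u-v)\|\le Cnh\delta^\kappa+Cn\delta^{-C}\tau^\sigma+n^C\delta^{-1}\tau^{-d}2^{-p}.$$
Choose
$$s=\lceil C_1h\log(nh/\epsilon)\rceil,\qquad\delta=2^{-s},\qquad\tau=2^{-C_2s},\qquad p=C_3s,$$
where the integers $C_1,C_2,C_3$ are taken large in that order. Then each term is below $\epsilon/3$, which proves (1). Both $k$ and the degree are at most $n^Cs$. So $\dim X\le n^Cs^{2d}$, which gives (2).

The arrangement can be built in $k^C$ operations \cite{EOS}. Starting from the given point of $\Omega$, we find the $d$-simplices in $\Omega$ by searching across common sides that do not lie in a face. The Lagrange functions for the nodes in $\Omega$ give a basis of $X$. The entries of the Galerkin system are integrals of polynomials over simplices, which we evaluate exactly. We solve the system by elimination. This gives the operation count in (3).

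For rational input, Lemma \ref{extend} involves only $d$ rounds of projection, and the knots have $Ck_0\log\frac1\gamma+C_2s$ bits. So the mesh and the matrix entries are rational numbers of polynomial length, computed in polynomial time. Linear systems over $\mathbb Q$ can be solved in polynomial time \cite{Ed}. This proves (3). The last assertion of the theorem is Lemma \ref{hardylemma}.
\end{proof}

\section{From energy to harmonic measure}\label{measure}

The indicator function of a face need not have an extension of finite energy. We replace it by a steep ramp and show that the sloping part carries little harmonic measure.

Rescale the input of Theorem \ref{main} into $Q$. Since it is rational, there is a number $\beta=2^{-L^C}$ that bounds below each of the following: $r(x)$, the inradii of the faces, the distances between distinct parallel hyperplanes of faces, and the sines of the angles between nonparallel ones. By Lemma \ref{hardylemma} we may take $h=L^C$. In this section $m=K=1$, and (\ref{pde}) is Poisson's equation.

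\begin{lemma}\label{ramp}
Let $E=\{y\in\partial\Omega\setminus T:\dist_\infty(y,T)<\eta\}$, where $\eta<c\beta^2$. Then
$$\omega(x,E,\Omega)\le Cnh\beta^{-d}(\eta/\beta)^\kappa.$$
\end{lemma}

\begin{proof}
Let $H$ be the hyperplane of $T$, and let $y\in E$. If $y\in H$, then $y$ is within $C\eta$ of the relative boundary of $T$. Otherwise $y$ lies in the hyperplane $H'\ne H$ of another face. This $H'$ cannot be parallel to $H$, since $\eta<c\beta$, and so $y$ is within $\eta'=C\eta/\beta$ of $H\cap H'$. Thus $E$ lies within $\eta'$ of a union of $Cn$ affine subspaces of codimension two.

Let $\psi=(1-\dist(\cdot,E)/\eta')_+$. Its support meets $Q$ in a set of volume at most $Cn\eta'^2$, so $\|\nabla\psi\|_{L^2(\Omega)}\le C\sqrt n$. In $\Omega$ it vanishes where $r\ge\eta'$, and in particular on the ball $B=B(x,\beta/2)$.

Let $\Psi$ be harmonic in $\Omega$ with boundary values $\psi$, and let $G\in H^1_0(\Omega)$ solve $-\Delta G=1_B$. By the mean value property,
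$$|B|\Psi(x)=\int_B(\Psi-\psi)=\int\nabla G\cdot\nabla(\Psi-\psi)=-\int\nabla G\cdot\nabla\psi.$$
Lemma \ref{decay}, applied to $G$, bounds the right side by $Cnh\eta'^\kappa$. Since $\omega(x,E,\Omega)\le\Psi(x)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U$ be harmonic in $\Omega$ with boundary values $b=(1-\dist_\infty(\cdot,T)/\eta)_+$. Then
$$0\le U(x)-\omega(x,T,\Omega)\le\omega(x,E,\Omega).$$
Since $1/\kappa\le L^C$, Lemma \ref{ramp} makes the right side less than $\epsilon/3$ for a power of two $\eta$ with $\log\frac1\eta\le(L+\log\frac1\epsilon)^C$.

We have $U=b+u/\eta$, where $u$ solves (\ref{pde}) with $f=0$ and $F=-\eta\nabla b$. This $F$ is bounded by $1$ and is constant on the cells of an arrangement of $C$ hyperplanes. So Theorem \ref{fem} applies, after increasing $n$ if necessary.

Near $x$ we have $b=0$ and $|\nabla U|\le C/\beta$. Hence $U(x)$ is within $\epsilon/3$ of the average of $u/\eta$ over a cube of rational side $a\asymp\beta\epsilon$ centered at $x$. Compute $v$ with $\|\nabla(u-v)\|\le c\epsilon\eta a^{d/2}$, and average $v/\eta$ over the cube exactly. The result is within $\epsilon$ of $\omega(x,T,\Omega)$, and the time is as claimed.

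Now let $d\ge3$, and let $Z\subset Q$ be a union of faces. Its capacity is $\operatorname{cap}Z=\inf\|\nabla w\|^2$, taken over smooth compactly supported $w$ with $w\ge1$ on $Z$. Let $\operatorname{cap}_RZ$ be the same infimum over $w$ supported in $(-R,R)^d$. On the boundary of this cube the capacitary potential $W$ is less than $t=C/R$. Testing with $(W-t)_+/(1-t)$ gives
$$0\le\operatorname{cap}_RZ-\operatorname{cap}Z\le C/R.$$
Take $R\asymp1/\epsilon$, and triangulate the boundary of the cube. Let $\Omega$ be the component of $(-R,R)^d\setminus Z$ adjacent to that boundary, and put $b=(1-\dist_\infty(\cdot,Q))_+$. Then $\operatorname{cap}_RZ$ is the minimum of $\|\nabla(b+w)\|^2$ over $w\in H^1_0(\Omega)$. After rescaling, Theorem \ref{fem} approximates the minimizer, and hence the minimum, in the required time.
\end{proof}

\section{Crowding is NP-hard in three dimensions}\label{crowding}

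In a slab of thickness $\theta$, harmonic measure decays like $\exp(-\pi\cdot\text{distance}/\theta)$. In a stack of slabs joined by narrow slots, it therefore detects the length of a shortest path. Canny and Reif \cite{CR} used stacks of slotted plates to show that shortest paths in space are NP-hard. Our construction is modelled on theirs.

We reduce from the NP-complete problem \textsc{Partition} \cite{Ka}: given positive integers $a_1,\dots,a_k$, decide whether $\sum\pm a_j=0$ for some choice of signs. Let $S=\sum a_j$. By multiplying the $a_j$ by a constant, we may assume $S$ is large. Put
$$B=10S,\quad R=(2k+1)B+S,\quad\theta=R^{-10},\quad c_j^+=(2j-1)B,\quad c_j^-=2jB.$$
In the $(x,y)$-plane let $P_0=(0,0)$ and $P_1=((2k+1)B,0)$, and define the lines
$$I_j^\pm:\ \pm y=x-c_j^\pm,\qquad O_j^\pm:\ \pm y=x-c_j^\pm+a_j.$$
The \emph{slot} of one of these lines is the open parallelogram of points with $|x-c_j^\pm|<2S$ whose $y$-coordinate is within $\theta^{10}$ of the line.

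Start with the box $(-R,2R)\times(-R,R)\times(0,(2k+1)\theta)$. Divide it into levels $0,\dots,2k$ by floors at the heights $\theta,2\theta,\dots,2k\theta$. For each $j$, make three changes:
\begin{enumerate}
\item cut the slots of $I_j^+$ and $I_j^-$ in the floor below level $2j-1$;
\item cut the slots of $O_j^+$ and $O_j^-$ in the floor above level $2j-1$;
\item divide level $2j-1$ into two chambers by the wall $x=(2j-\frac12)B$.
\end{enumerate}
One chamber has only the $+$ slots, and the other only the $-$ slots. The result is a polyhedral domain $\Omega$ with $O(k)$ faces, whose coordinates have $O(\log R)$ bits.

Let $P=(0,0,\theta/2)$. Let $T$ be a triangle on the top of the box, of diameter at most $\theta$, containing the disk of radius $\theta/10$ above $P_1$. Write $\omega(\cdot)=\omega(\cdot,T,\Omega)$.

\begin{lemma}\label{yes}
If a partition exists, then $\log\omega(P)\ge-\pi R/\theta-CR^6$.
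\end{lemma}

\begin{proof}
Use the signs of the partition to build a staircase from $P_0$. At stage $j$, move in the $x$-direction until $I_j^\pm$ is met. Then move by $\pm a_j$ in the $y$-direction, which lands on $O_j^\pm$. Since $|y|\le S$ throughout, each corner lies on the center line of its slot, far from the ends. A last step in the $x$-direction ends at $P_1$, and the total length is $R$. Place the $2k+1$ segments at mid-height in successive levels.

Let $[p,q]$ be one of these segments, of length $l$. Use coordinates $s$ along it from $p$, $t$ across it, and $z$ for height within the level. The box
$$0<s<l+1,\qquad|t|<\sqrt\theta,\qquad0<z<\theta$$
lies in $\Omega$. On its side $s=0$ we have $\omega\ge\exp(-C/\sqrt\theta)\,\omega(p)\sin(\pi z/\theta)$. This follows from (\ref{harnack}), applied first along a chain of $O(1/\sqrt\theta)$ balls at mid-height and then once vertically. The function
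$$\frac{\sinh\mu(l+1-s)}{\sinh\mu(l+1)}\,\cos\frac{\pi t}{2\sqrt\theta}\,\sin\frac{\pi z}\theta,
\qquad\mu^2=\frac{\pi^2}{\theta^2}+\frac{\pi^2}{4\theta},$$
is harmonic and vanishes on the other sides. Since $\mu\le\pi/\theta+1$, the maximum principle gives
$$\log\omega(q)\ge\log\omega(p)-(\pi/\theta+1)l-C/\sqrt\theta.$$

The endpoints of consecutive segments are joined through a slot by a Harnack chain of $O(\log\frac1\theta)$ balls. At the endpoint under $T$ we have $\omega\ge c$. Add these estimates, working back from $T$ to $P$, and use $k\le R$ and $1/\sqrt\theta=R^5$.
\end{proof}

\begin{lemma}\label{no}
If no partition exists, then $\log\omega(P)\le-\pi R/\theta-R^9+CR$.
\end{lemma}

\begin{proof}
Let $\psi=(1-2\dist(\cdot,T)/\theta)_+$. For a point of $\Omega$, let $\phi$ be the infimum of the lengths of the horizontal projections of paths in $\Omega$ that join it to the support of $\psi$. Then $\phi$ is bounded, $|\nabla\phi|\le1$, and $\phi=0$ on that support.

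We first bound $\phi(P)$. For each $j$, a path from $P$ to the top level must cross level $2j-1$ inside one chamber. So there are signs $e_j$ such that it passes, in order, through the slots of $I_1^{e_1},O_1^{e_1},\dots,I_k^{e_k},O_k^{e_k}$. At a cost of $3\theta$ in length, we can make its projection touch these lines and end at $P_1$.

Unfold the projection by reflecting in each line. Reflection in $O_j^\pm$ followed by reflection in $I_j^\pm$ is translation by $(a_j,\mp a_j)$. So the unfolded path runs from $P_0$ to $(R,-\sum e_ja_j)$. The sum is a nonzero integer, and hence
\begin{equation}\label{long}
\phi(P)\ge\sqrt{R^2+1}-3\theta\ge R+\frac1{3R}-3\theta.
\end{equation}

Next we show that the slots barely affect Poincar\'e's inequality. Let $w\in C_c^\infty(\Omega)$. On each vertical segment across a level, subtract the affine function with the same end values, and apply the sharp inequality on an interval of length $\theta$. This gives
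$$\|w\|\le\frac\theta\pi\|\nabla w\|+\Big(\theta\sum_{\text{floors}}\int|w|^2\Big)^{1/2}.$$
The slots in one floor have area at most $CS\theta^{10}$. By H\"older's inequality and (\ref{trace}), each integral in the sum is at most $C\sqrt S\,\theta^5\|\nabla w\|^2$. The last term is therefore at most $CR\theta^3\|\nabla w\|$, and so
\begin{equation}\label{poincare}
\|w\|\le\frac\theta\pi(1+\theta)\|\nabla w\|\qquad\text{on }H^1_0(\Omega).
\end{equation}

Let $\Psi\ge\omega$ be harmonic with boundary values $\psi$. Put $\mu=\pi(1-2\theta)/\theta$ and $W=e^{\mu\phi}(\Psi-\psi)$, which lies in $H^1_0(\Omega)$. Test the equation $\Delta\Psi=0$ with $e^{\mu\phi}W$. Since $\phi=0$ on the support of $\psi$, we get
$$\|\nabla W\|^2-\mu^2\|W\nabla\phi\|^2=-\int\nabla\psi\cdot\nabla W\le C\|\nabla W\|.$$
By (\ref{poincare}) the left side is at least $\theta\|\nabla W\|^2$. Hence $\|\nabla W\|\le C/\theta$ and $\|W\|\le C$. The mean value property on $B(P,\theta/2)$ now gives
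$$\omega(P)\le\Psi(P)\le C\theta^{-3/2}\exp\big(-\mu(\phi(P)-\theta)\big).$$
Insert (\ref{long}), and note that $\pi/(3R\theta)>R^9$.
\end{proof}

For large $R$, the bounds in Lemmas \ref{yes} and \ref{no} are more than $R^9/2$ apart. So an approximation to $\log\omega(P)$ within $\log2$ decides \textsc{Partition}. This proves Theorem \ref{hard}.

\appendix

\section{Standard inequalities}\label{background}

\subsection{Interior estimates}
Let $A$ be as in (\ref{pde}), and let $U\subset\Omega$ be open. Suppose $w\in H^1(U)$ solves the system in $U$ with data $f,F$. Let $U'\subset U$ be at distance at least $s$ from $\partial U$, where $s\le1$. Caccioppoli's inequality states that
\begin{equation}\label{cacc}
\|\nabla w\|_{L^2(U')}\le C\big(s^{-1}\|w\|_{L^2(U)}+\|f\|_{L^2(U)}+\|F\|_{L^2(U)}\big).
\end{equation}
It is proved by testing with $\varphi^2w$ for a cutoff $\varphi$, and uses only coercivity on $H^1_0$. Applying it on balls, with the Sobolev--Poincar\'e inequality and Gehring's lemma, gives Meyers' estimate (\cite{Me}, \cite[Chapter V]{Gi}): for some $q=q(d,m,K)>2$,
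\begin{equation}\label{meyers}
\|\nabla w\|_{L^q(U')}\le Cs^{-d}\big(\|\nabla w\|_{L^2(U)}+\|f\|_\infty+\|F\|_\infty\big).
\end{equation}

\subsection{Hardy inequalities}
If $w(0)=0$, then $\int_0^\infty|w|^2t^{-2}\,dt\le4\int_0^\infty|w'|^2\,dt$. If $Y\subset\R^d$ is an affine subspace of codimension at least three, then $\|w/\dist(\cdot,Y)\|\le2\|\nabla w\|$ for all $w\in C_c^\infty(\R^d)$.

Now suppose $w$ is smooth in the planar disk $|z|<\lambda$ and vanishes on a segment of length $s\le\lambda$ starting at $0$. Then
\begin{equation}\label{loghardy}
\int_{|z|<\lambda}\frac{|w|^2}{|z|^2}\le C\Big(1+\log\frac\lambda s\Big)^2\int_{|z|<\lambda}|\nabla w|^2.
\end{equation}
To see this, write $z=e^{t+i\alpha}$. The two integrals become $\iint|w|^2$ and $\iint(|w_t|^2+|w_\alpha|^2)$ over $t<\log\lambda$. For $t<\log s$, use Poincar\'e's inequality on each circle, on which $w$ has a zero. For larger $t$, compare $w(t,\alpha)$ with $w(t',\alpha)$ by the Cauchy--Schwarz inequality, and average over $\log s-1<t'<\log s$.

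\subsection{Harmonic functions and traces}
If $b$ is Lipschitz and $\Omega$ is bounded, then $x\mapsto\int b\,d\omega(x,\cdot,\Omega)$ is the unique harmonic function in $b+H^1_0(\Omega)$. A positive harmonic function in a ball $B(x,s)$ satisfies Harnack's inequality
\begin{equation}\label{harnack}
u(y)\ge c\,(1-|y-x|/s)\,u(x).
\end{equation}
For a plane $\Pi\subset\R^3$ and $w\in C_c^\infty(\R^3)$, the Sobolev trace inequality states that
\begin{equation}\label{trace}
\|w\|_{L^4(\Pi)}\le C\|\nabla w\|_{L^2(\R^3)}.
\end{equation}

\end{document}
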